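\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\conv}{conv}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}
\title{Finite Economies with Social Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize equilibrium existence in finite economies with indivisible goods, income effects and consumption externalities. Suppose that there are at least two indivisible goods, that they are substitutes, and that agents dislike sharing a good with members of their own reference groups. An exact competitive equilibrium exists for all such preferences if and only if no two reference groups for the same good cross. The externalities may be heterogeneous, nonlinear and arbitrarily strong. For externalities of any sign, the same condition characterizes when markets can always be cleared with agents optimizing against head counts that are correct up to one person. Both results extend to complementarities and production, where the condition becomes unimodularity of a single set of vectors. The Unimodularity Theorem for demand types is the case without externalities. With random tastes, peer effects of either sign admit an exact equilibrium with a probability bounded away from zero uniformly in the population size. We apply the results to status goods, schooling, and labor markets with Cournot competition.
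\end{abstract}

\section{Introduction}

Many of the goods through which people affect one another are indivisible. A household owns a car or it does not, a student attends one school, and a worker holds one job. The groups in which these choices matter are often small as well. A street has a few dozen residents, an industry a handful of firms, and a family two earners. A theory of markets with social interactions should therefore handle externalities among finitely many agents who make discrete choices.

The general existence theorems for competitive equilibrium each give up one of these features. With finitely many agents and externalities, they assume convexity (Shafer and Sonnenschein, 1976). With finitely many agents and indivisible goods, they exclude externalities (Kelso and Crawford, 1982; Baldwin and Klemperer, 2019). With indivisible goods and externalities, they use a continuum of agents. The sharpest result of the last kind is due to He, Sun, Wu and Yannelis (2026). They organize externalities through social types, and prove that equilibrium is guaranteed exactly when types identify the individuals in no coalition of positive measure. They call this property social anonymity. They also point out that existence with externalities and nonconvex consumption sets is largely open in finite economies. Social anonymity gives no guidance there, because it fails whenever the population has an atom.

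Which social structures, then, guarantee an equilibrium in a finite market? We answer this question for economies with indivisible goods and money. An agent's social type determines the reference groups in which her consumption is counted. Her utility depends on her bundle, her money, and the number of other people in each group who consume each good. She takes prices and the choices of others as given.

Section~\ref{sec:example} shows what can go wrong. Four households differ by district and by education, and each wants at most one car. One of them wants to stand out in his district, and another wants to stand out among graduates. There is no equilibrium, however weak these motives are. If both compare themselves with their districts, there is one. The trouble in the first case is that the two reference groups \emph{cross}: they divide the population into four nonempty parts.

Our first result shows that crossing is the only obstacle. Call an agent \emph{congestion-averse} if a good loses appeal as more members of her own groups consume it. This covers crowding and the desire for exclusivity. Theorem~\ref{thm:cross} states that, with at least two goods, every economy with substitutes and congestion-averse agents has an exact equilibrium if and only if no two reference groups for the same good cross. The theorem allows any population size, any income effects, and any strength of the externality. Comparisons need not be reciprocated. The same condition is necessary and sufficient for a conclusion about \emph{all} externalities: markets can be cleared exactly while everyone optimizes against a common vector of head counts, each correct up to one person.

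The error of one person cannot be removed in general, since a single conformist can destroy equilibrium. Theorem~\ref{thm:random} limits how often this happens. When tastes have a random component, it gives an explicit lower bound on the probability of an exact equilibrium, for externalities of any sign and for any reference groups. If agents respond to the averages in a fixed number of groups, the bound does not depend on the number of agents.

Theorem~\ref{thm:uni} is our most general result. It admits complementarities, multiple units, production, and social statistics other than head counts. Each elementary change in an agent's demand moves both the market totals and the social statistics. Collect these joint movements, and add a unit vector for each statistic. Equilibrium is guaranteed, in either of the two senses above, if and only if the resulting set of vectors is unimodular. When there are no statistics, this is the Unimodularity Theorem for markets with indivisible goods.

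The existence proofs rest on the fact that an agent does not count herself. If $n$ members of a group own a good, an owner sees $n-1$ other owners and a nonowner sees $n$. Suppose that all of them optimize against some number between $n-1$ and $n$. Owners then overestimate the crowding and nonowners underestimate it, so no congestion-averse agent regrets her choice. We may therefore replace the equation between forecast and outcome by a staircase, which serves as a supply curve for the externality. A fixed-point argument gives a fractional allocation on this staircase, and unimodularity rounds it without leaving the step. For necessity, we build classes of agents of very different sizes that enforce, one equation at a time, a linear system with no integer solution.

\paragraph{Related literature.}
Existence with externalities in continuum economies is studied by Cornet and Topuzu (2005), Noguchi and Zame (2006), Anderson, Duanmu, Khan and Uyanik (2025), and He et al.\ (2026). From the last paper we take the question and the treatment of the social structure as a primitive. We do not use its results.

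For finite markets without externalities, Kelso and Crawford (1982), Gul and Stacchetti (1999) and Sun and Yang (2006) identify the leading domains of preferences. Danilov, Koshevoy and Murota (2001) and Baldwin and Klemperer (2019) unify them through unimodularity, and Baldwin, Edhan, Jagadeesan, Klemperer and Teytelboym (2020) give the characterization with income effects. These are the closest precedents for Theorem~\ref{thm:uni}. Convexifying and then rounding is the method of Danilov et al.\ (2001) and Nguyen and Vohra (2024), and our handling of income effects follows Baldwin et al.\ (2020). Budish, Che, Kojima and Milgrom (2013) round assignments subject to nested quotas. We add the staircase that turns such a rounding into an exact equilibrium with externalities, and we prove the converse.

The paper is also related to congestion games with player-specific costs. Milchtaich (1996) proves that pure equilibria exist when each player picks one resource. Ackermann, R\"oglin and V\"ocking (2009) and Harks, Klimm and Peis (2018) extend this to matroids and polymatroids, and show that these classes are maximal when strategy sets may overlap arbitrarily. Their games have no prices and a single count for each resource, and their proofs follow sequences of best responses. Del Pia, Ferris and Michini (2017) use total unimodularity to compute equilibria when costs are common to all players, in which case existence follows from a potential.

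In matching, Pycia and Yenmez (2023) obtain stable outcomes under substitutability and a monotonicity condition on externalities. Phan, Tierney and Zhou (2024), Bogomolnaia and Moulin (2025) and Siialov and Suzdaltsev (2026) study crowding without money. The first two also compare a continuous level of crowding with a rounded head count. The probability that an exact pure equilibrium exists is studied in other models by Daskalakis, Dimakis and Mossel (2011) and Nutz, San Martin and Tan (2020).

After the example, Section~\ref{sec:model} treats exchange economies with substitutes and gives three applications. Section~\ref{sec:general} presents the general characterization and a labor market. Section~\ref{sec:conclusion} concludes, and the Appendix contains the proofs.

\section{An illustrative example}\label{sec:example}

A town has two convertibles and one van, with prices $p^1$ and $p^2$. Each of its four households holds at most one car and maximizes value minus price. Fix $0<\epsilon\le1$. The values are as follows.
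\begin{center}
\begin{tabular}{lllcc}
 & District & Education & Convertible & Van\\ \hline
Ann & north & no degree & $5$ & $5$\\
Bob & north & degree & $2+\epsilon(1-2\eta_B)$ & $0$\\
Cleo & south & degree & $5+\epsilon(1-2\eta_C)$ & $5$\\
Dan & south & no degree & $2$ & $0$
\end{tabular}
\end{center}
Here $\eta_B$ and $\eta_C$ count the other owners of a convertible in Bob's and Cleo's reference groups. In equilibrium all three cars are held, and each household optimizes given the prices and the choices of the others.

\paragraph{Case I: Comparisons by district and by education.}
Bob's reference group is the north, and Cleo's consists of the graduates. Thus $\eta_B=1$ when Ann has a convertible, and $\eta_C=1$ when Bob has one.

\begin{fact}\label{fact:none}
In Case I there is no equilibrium.
\end{fact}

Suppose there is one. Three households hold cars, so Bob or Dan holds a car, whose price is then at most $3$. Ann and Cleo value every car at $4$ or more, so both hold cars. Hence exactly one of Bob and Dan goes without, and $p^1\ge1$. If the other held the van, we would have $p^2\le0$, and Ann would prefer the van to her convertible. So one convertible goes to Bob or Dan, while Ann and Cleo hold the second convertible and the van.

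If Bob holds a convertible, then $2+\epsilon(1-2\eta_B)\ge p^1\ge2$, so $\eta_B=0$. If Dan holds it, the inequalities are reversed and $\eta_B=1$. Thus Bob has a convertible if and only if Ann does not. If Cleo holds a convertible, then $\epsilon(1-2\eta_C)\ge p^1-p^2\ge0$, so $\eta_C=0$. If Ann holds it, the inequalities are reversed and $\eta_C=1$. Thus Bob has a convertible if and only if Ann does, a contradiction.

\paragraph{Case II: Comparisons by district.}
Now let Cleo's reference group be the south, so that $\eta_C=1$ when Dan has a convertible.

\begin{fact}
In Case II there is an equilibrium.
\end{fact}

Set $p^1=p^2=2$. Give the convertibles to Bob and Cleo and the van to Ann. Then $\eta_B=\eta_C=0$, and every choice is optimal.

The two cases have the same values and reference groups of the same size. They differ in how the groups overlap. The north and the graduates split the town into four parts, whereas the two districts do not.

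\section{Finite exchange economies}\label{sec:model}

\subsection{Setup}\label{sec:setup}

Write $q^g$ for the $g$th unit vector. Inequalities, floors and ceilings of vectors are taken coordinatewise. An \emph{economy with substitutes} consists of the following.

\begin{enumerate}
\item There is a finite set $I$ of agents. There are $m\ge1$ indivisible goods and one divisible good, money. Agent $i$ consumes a bundle $x$ from a nonempty set $X_i\subseteq\{0,1\}^m$ and an amount of money $y>\underline y_i$, where $\underline y_i\ge-\infty$. An allocation is a profile $f\in\prod_iX_i$.

\item Agent $i$ is endowed with money $\omega_i>\underline y_i$ and goods $e_i\in\conv X_i$. The supply $\bar e=\sum_ie_i$ is an integer vector. Goods may thus be owned jointly at the outset.

\item Each good $g$ has a family $\cR_g$ of subsets of $I$, called its reference groups. An agent's social type is the list of groups to which she belongs. Let $R=\{(G,g):1\le g\le m,\ G\in\cR_g\}$ index the social statistics. The contribution $S_ix\in\R^R$ of agent $i$ is given by $(S_ix)^{(G,g)}=x^g$ if $i\in G$, and $(S_ix)^{(G,g)}=0$ otherwise.

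\item At an allocation $f$, the statistics and the externality faced by agent $i$ are
\[
n(f)=\sum_{j\in I}S_jf_j,\qquad \eta_i(f)=n(f)-S_if_i .
\]

\item The utility function $u_i:(\underline y_i,\infty)\times X_i\times\R^R\to\R$ is continuous. For each $(x,\eta)$, the map $u_i(\cdot,x,\eta)$ is an increasing bijection onto $\R$. At prices $p\in\R^m$, the demand $D_i(p,\eta)$ is the set of maximizers of
\[
u_i\bigl(\omega_i+p\cdot(e_i-x),x,\eta\bigr)
\]
over those $x\in X_i$ with $\omega_i+p\cdot(e_i-x)>\underline y_i$.

\item For all $(p,\eta)$, every edge of $\conv D_i(p,\eta)$ is parallel to some $q^g$ or $q^g-q^h$.
\end{enumerate}

\begin{rmk}
Demand is nonempty, because some $x\in X_i$ satisfies $p\cdot x\le p\cdot e_i$. Apart from the externality, condition (5) is the assumption of Baldwin et al.\ (2020), with the range of utility normalized. It includes quasilinear utility, for which $\underline y_i=-\infty$. Condition (6) is automatic when an agent holds at most one good. For quasilinear utility it is the gross substitutes condition (Baldwin and Klemperer, 2019), and with income effects it follows from net substitutability.
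\end{rmk}

\begin{defn}\label{def:eq}
Let $p\in\R^m$, and let $f$ be an allocation with $\sum_if_i=\bar e$.
\begin{enumerate}
\item The pair $(f,p)$ is an \emph{equilibrium} if $f_i\in D_i(p,\eta_i(f))$ for every $i$.
\item It is an \emph{equilibrium up to one unit} if there is $c\in\R^R$ with $n(f)-\mathbf 1\le c\le n(f)$ such that $f_i\in D_i(p,c)$ for every $i$.
\end{enumerate}
\end{defn}

Under both notions the markets for goods and for money clear exactly. Under the second, agents use a common forecast $c$. Since $\eta_i(f)$ also lies between $n(f)-\mathbf 1$ and $n(f)$, nobody misjudges any count by more than one person.

\begin{defn}\label{def:averse}
Agent $i$ is \emph{congestion-averse} if $x\in D_i(p,\eta)$ implies $x\in D_i(p,\tilde\eta)$ whenever, for every $r\in R$,
\[
\tilde\eta^r\le\eta^r\ \text{ if }(S_ix)^r=1,
\qquad
\tilde\eta^r\ge\eta^r\ \text{ if }(S_ix)^r=0 .
\]
\end{defn}

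That is, a chosen bundle remains optimal when the counts to which it contributes fall and the other counts rise.

\begin{rmk}\label{rmk:averse}
The condition is ordinal. The following preferences satisfy it, as well as condition (6).
\begin{enumerate}
\item[(a)] The agent holds at most one good. Her utility from good $g$ depends on $\eta$ only through the counts of $g$ in her own groups, and is nonincreasing in them. Her utility without a good does not depend on $\eta$. Money and crowding may interact in any way.
\item[(b)] The agent has utility $y+w_i(x)-\sum_gx^g\phi_{ig}(\eta)$. Here $w_i$ is a gross substitutes valuation, and $\phi_{ig}$ is a continuous nondecreasing function of the counts of $g$ in her own groups.
\end{enumerate}
In both cases, preferences specified only at integer counts can be extended to real counts by multilinear interpolation.
\end{rmk}

\subsection{Equilibrium existence}

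\begin{defn}
Two groups $G,G'\subseteq I$ \emph{cross} if the four sets $G\cap G'$, $G\setminus G'$, $G'\setminus G$ and $I\setminus(G\cup G')$ are all nonempty. The society is \emph{cross-free} if, for each good $g$, no two members of $\cR_g$ cross.
\end{defn}

Every hierarchy is cross-free, such as families within streets within towns. Different goods may have unrelated hierarchies. Cars can be compared by district and holidays by occupation.

\begin{thm}\label{thm:cross}
Fix a finite set $I$, an integer $m\ge2$, and reference groups $\cR_1,\dots,\cR_m$. These three conditions are equivalent.
\begin{enumerate}
\item[i.] The society is cross-free.
\item[ii.] Every economy with substitutes has an equilibrium up to one unit.
\item[iii.] Every economy with substitutes and congestion-averse agents has an equilibrium.
\end{enumerate}
For $m=1$, condition (i) still implies (ii) and (iii).
\end{thm}

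\begin{rmk}\label{rmk:conform}
Congestion aversion cannot be dropped from (iii) in any society in which some reference group has two members. Let these two compete for one unit of the corresponding good, and let everyone else have $X_i=\{0\}$. The first values the unit at $1$. The second is a conformist who values it at $2\eta$, where $\eta$ counts the other owners in the group. If the first holds the unit, its price is at most $1$ and the second wants it. If the second holds it, its price is at most $0$ and the first wants it.
\end{rmk}

One might expect this kind of failure to become certain in a large market, where some agent is always close to indifference. The next result shows that it does not. Let
\begin{equation}\label{eq:random}
u_i(y,x,\eta)=y+w_i(x)+\sum_{g=1}^mx^g\bigl[\phi_{ig}(\eta)+\xi_{ig}\bigr],
\end{equation}
where $w_i$ is a gross substitutes valuation and
$|\phi_{ig}(\eta)-\phi_{ig}(\tilde\eta)|\le\delta_{ig}\|\eta-\tilde\eta\|_\infty$.
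The function $\phi_{ig}$ need not be monotone, and may depend on any good and any group. The taste shocks $\xi=(\xi_{ig})$ are realized before trade.

\begin{thm}\label{thm:random}
Suppose that $\xi$ has a positive density whose logarithm is $\kappa$-Lipschitz in each coordinate. Then the economy with utilities \eqref{eq:random} has an equilibrium with probability at least
\[
\exp\Bigl(-\kappa K\sum_{i,g}\delta_{ig}\Bigr),
\]
where $K=1$ if the society is cross-free, and $K=m+|R|+1$ otherwise.
\end{thm}

Independent logistic shocks with scale $1/\kappa$ satisfy the hypothesis. So does their sum with any independent random vector, which allows tastes to be correlated.

\subsection{Applications}

\paragraph{Status goods.}
Rank the households $1,\dots,k$ by wealth, and let household $i$ compare itself with $G_i=\{1,\dots,i\}$. Each buys at most one of $m$ models of car. A model loses distinction as it spreads among the households in $G_i$, as in Remark~\ref{rmk:averse}(a). Each car is initially held by a dealer, whose reservation value is its cost. This is a finite counterpart, with unit demand and several models, of the car economy in He et al.\ (2026). The groups are nested, so an equilibrium exists by Theorem~\ref{thm:cross}. Here a household's social type identifies it completely, and no two households need have the same preferences.

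\paragraph{Peer effects in schooling.}
Let the goods be places in courses, and let utility be given by \eqref{eq:random} with
\[
\phi_{ig}(\eta)=\sum_{G\in\cR_g:\ i\in G}\beta_{iGg}\,\frac{\eta^{(G,g)}}{|G|},
\qquad |\beta_{iGg}|\le\beta .
\]
A student with positive coefficients wants to follow her peers. Suppose that the groups are classes within schools. By Theorem~\ref{thm:cross}, for every realization of tastes the markets can be cleared with each participation rate forecast to within $1/|G|$. Moreover, we may take $\sum_{i,g}\delta_{ig}\le\beta|R|$. By Theorem~\ref{thm:random}, an exact equilibrium exists with probability at least $\exp(-\kappa\beta|R|)$, however many students there are.

\paragraph{Congestion games.}
Suppose that each of $k$ players chooses a base of her own matroid on $m$ resources. For each resource she uses, she bears a player-specific cost that is nondecreasing in the number of users. Treat the resources as goods and the set of players as the only reference group. The edges of a base polytope have directions $q^g-q^h$, so condition (6) holds. Add $k+2$ outsiders who value every bundle in $\{0,1\}^m$ at zero, and supply $k+1$ units of each good. When markets clear, each good is held by some outsiders but not by all, so its price is zero. An equilibrium is then a pure Nash equilibrium of the game. Theorem~\ref{thm:cross} thus contains the existence theorems for player-specific costs of Milchtaich (1996) and Ackermann et al.\ (2009).

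\section{Generalized finite economies}\label{sec:general}

We now allow complementarities, multiple units and production. The social statistics may add up different goods, and the permitted patterns of substitution may vary with an agent's type.

\subsection{Setup}\label{sec:gensetup}

Let $\cD\subset\Z^m$. A nonempty finite set $D\subset\Z^m$ is \emph{$\cD$-convex} if $D=\Z^m\cap\conv D$ and every edge of $\conv D$ is parallel to a member of $\cD$.

\begin{enumerate}
\item A \emph{social structure} consists of a finite set $T$ of types, a finite set $R$ of statistics, and a pair $(S_t,\cD_t)$ for each $t\in T$. The integer matrix $S_t\in\Z^{R\times m}$ gives the contribution of a bundle to the statistics. The finite set $\cD_t=-\cD_t\subset\Z^m$ lists the elementary changes in demand. Each $d\in\cD_t$ has coordinates with greatest common divisor one, and satisfies $S_td\in\{-1,0,1\}^R$.

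\item A \emph{generalized economy} on this structure has any finite set $I$ of agents and any type function $\alpha:I\to T$. Write $S_i=S_{\alpha(i)}$. Each $X_i$ is a nonempty finite subset of $\Z^m$, where negative coordinates represent sales or outputs. Conditions (2), (4) and (5) of Section~\ref{sec:setup} hold, and Definition~\ref{def:eq} is unchanged.

\item For all $(p,\eta)$, the set $D_i(p,\eta)$ is $\cD_{\alpha(i)}$-convex.
\end{enumerate}

Condition (3) is the restriction on demand used by Baldwin and Klemperer (2019), who call $\cD_t$ a demand type. An agent may now contribute several units to a statistic, so we extend Definition~\ref{def:averse}.

\begin{defn}\label{def:genaverse}
In a generalized economy, agent $i$ is \emph{congestion-averse} if one of the following holds for some $R_i\subseteq R$.
\begin{enumerate}
\item[(a)] Her demand depends on $\eta$ only through the coordinates in $R_i$. Every $x\in X_i$ contributes $0$ or $1$ to each of them, and Definition~\ref{def:averse} holds with $R_i$ in place of $R$.
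\item[(b)] Her contributions to the statistics in $R_i$ are nonnegative, and
\[
u_i(y,x,\eta)=y+w_i(x)-\sum_{r\in R_i}C_{ir}\bigl((S_ix)^r,\eta^r\bigr).
\]
Each marginal cost $\Delta_{ir}(k,\cdot)=C_{ir}(k+1,\cdot)-C_{ir}(k,\cdot)$ is continuous and nondecreasing. Condition (3) also holds for the auxiliary utility
\begin{equation}\label{eq:aux}
\hat u_i(y,x,c)=y+w_i(x)-\sum_{r\in R_i}\ \sum_{k=0}^{(S_ix)^r-1}\Delta_{ir}(k,c^r-k).
\end{equation}
\end{enumerate}
\end{defn}

The auxiliary utility charges each unit the cost it would have if the statistic stood at $c^r$ just before that unit was added. Case (b) is modeled on the regular cost functions of Harks et al.\ (2018). It covers the Cournot firms in Section~\ref{sec:labor}.

A set of integer vectors is \emph{unimodular} if every linear combination of linearly independent members that is an integer vector has integer coefficients.

\begin{defn}
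A social structure is \emph{socially unimodular} if the following subset of $\Z^m\times\Z^R$ is unimodular:
\[
\cV=\{(d,S_td):t\in T,\ d\in\cD_t\}\ \cup\ \{(0,q^r):r\in R\}.
\]
\end{defn}

\begin{thm}\label{thm:uni}
For every social structure, these three conditions are equivalent.
\begin{enumerate}
\item[i.] The structure is socially unimodular.
\item[ii.] Every generalized economy on it has an equilibrium up to one unit.
\item[iii.] Every generalized economy on it with congestion-averse agents has an equilibrium.
\end{enumerate}
\end{thm}

\begin{rmk}
When $R$ is empty, congestion aversion is vacuous, and we recover the Unimodularity Theorem with income effects. When (i) fails, the economy that we construct is very simple. Each agent has quasilinear utility, chooses between two bundles, and responds to at most one statistic. Unlike in Theorem~\ref{thm:cross}, the number of agents of each type is not fixed in advance.
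\end{rmk}

\begin{rmk}
Consider one good, with head counts as statistics. Form the incidence matrix of groups and types, and add a row of ones. The structure is socially unimodular whenever this matrix is totally unimodular. That is so if the groups are intervals of a line, or if they come from two hierarchies (Schrijver, 2003). With a single good, overlapping neighborhoods along a street are therefore harmless, and so are comparisons by both district and education. This is why necessity in Theorem~\ref{thm:cross} requires $m\ge2$.

The lower rectangles in the leading example of He et al.\ (2026) fail even with one good. Take types located at $(1,1)$, $(1,3)$, $(2,2)$ and $(3,1)$, and the rectangles below the last three. The vectors $(1,1,1,1)$, $(1,1,0,0)$, $(1,0,1,0)$ and $(1,0,0,1)$ belong to $\cV$ and are linearly independent, but half their sum is an integer vector.
\end{rmk}

\subsection{An example}\label{sec:labor}

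We add two externalities to the job market of Kelso and Crawford (1982). Workers are partitioned into households, and firms into industries. There is one good for each pair of a worker $i$ and a firm $j$, and its price is the wage in that job. Endowments of goods are zero. The statistics are the number of employed members of each household and total employment in each industry.

Worker $i$ chooses $x=0$ or $x=-q^{ij}$ for some firm $j$. Her utility is
\[
U_i(y,x)-\|x\|_1\,\phi_i(\eta^H),
\]
where $\eta^H$ counts the other earners in her household $H$. The function $U_i$ is any utility allowed by condition (5) of Section~\ref{sec:setup}, and $\phi_i$ is continuous and nondecreasing. She is thus less willing to work when her relatives do.

Firm $j$ chooses any set of workers, written as a $0$--$1$ vector $x$ on its own jobs. Each worker produces one unit of output. The firm's utility is
\[
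y+w_j(x)+\|x\|_1\,\Phi_j\bigl(\|x\|_1+\eta^J\bigr),
\]
where $\eta^J$ is the output of the other firms in its industry $J$. Here $w_j$ is a gross substitutes valuation, and the inverse demand $\Phi_j:\R\to\R$ is concave and nonincreasing. Firms take wages as given and compete in quantities in the product market.

\begin{claim}\label{claim:labor}
This labor market has an equilibrium.
\end{claim}

At the equilibrium wages every worker takes her preferred job or stays at home, and the outputs in each industry form a Cournot equilibrium. No symmetry among workers or among firms is needed.

\section{Concluding remarks}\label{sec:conclusion}

In a continuum, social anonymity lets one replace lotteries by individual choices while keeping every social aggregate fixed. A finite population cannot do this exactly. Social unimodularity lets one do it while only rounding each aggregate up or down. For congestion-averse agents this suffices for exact equilibrium, since the rounding fits within the gap between counting oneself and not doing so. Theorems~\ref{thm:cross} and~\ref{thm:uni} show that no weaker condition on the social structure will do.

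Our model is narrower than the continuum model in two respects. Money is the only divisible good, and preferences are complete. We have also shown only that congestion aversion cannot be dropped, and not that it is a maximal domain. Finding the maximal domains of externalities, and the best exponent in Theorem~\ref{thm:random}, are natural next questions.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:cross}}

We state two lemmas in the setting of Section~\ref{sec:gensetup}, since all three theorems use them. An economy with substitutes is a generalized economy with $T=I$ and
$\cD_i=\{\pm q^g\}\cup\{q^g-q^h:g\ne h\}$.
The first lemma requires neither condition (3) nor unimodularity.

\begin{lma}[Staircase]\label{lem:fixed}
In every generalized economy there are $p\in\R^m$, $c\in\R^R$ and $\bar x_i\in\conv D_i(p,c)$ for $i\in I$ such that $\sum_i\bar x_i=\bar e$ and, with $z=\sum_iS_i\bar x_i$,
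\begin{equation}\label{eq:stair}
\lceil z\rceil-\mathbf 1\le c\le\lfloor z\rfloor .
\end{equation}
\end{lma}

\begin{proof}
Condition \eqref{eq:stair} requires $c^r\in[z^r-1,z^r]$ when $z^r$ is an integer, and $c^r=\lfloor z^r\rfloor$ otherwise. It therefore defines a correspondence from $z$ to $c$ with nonempty convex values. Its graph is closed, because the ceiling is lower semicontinuous and the floor is upper semicontinuous.

\step{Step 1. Bounds on forecasts and utilities.}
Let $B$ bound $\|n(f)\|_\infty$ over all allocations, and set $\Gamma=[-B-1,B]^R$. Let $h_i(x,c,v)$ be the amount of money $y$ that solves $u_i(y,x,c)=v$. By condition (5) of Section~\ref{sec:setup}, $h_i$ is well defined, continuous, and strictly increasing in $v$.

Below, extrema are taken over $(x,c)\in X_i\times\Gamma$. Choose $\underline v_i<\min u_i(\omega_i,x,c)$, and put $b_i=\min h_i(x,c,\underline v_i)$, so that $b_i<\omega_i$. Then choose
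$\bar v_i>\max u_i(\sum_j\omega_j-\sum_{j\ne i}b_j,\,x,c)$.
We have $\underline v_i<\bar v_i$ and, on $X_i\times\Gamma$,
\begin{equation}\label{eq:bounds}
h_i(x,c,\underline v_i)<\omega_i,
\qquad
h_i(x,c,\bar v_i)+\sum_{j\ne i}b_j>\sum_j\omega_j .
\end{equation}
Let $V=\prod_i[\underline v_i,\bar v_i]$.

\step{Step 2. A bound on prices.}
Let $\Lambda$ be the polytope of profiles $\lambda=(\lambda_i)$ of lotteries on the sets $X_i$ with $\sum_{i,x}\lambda_i(x)x=\bar e$. It is nonempty because $e_i\in\conv X_i$. Put $E_i(p,c,v_i)=\min_{x\in X_i}[h_i(x,c,v_i)+p\cdot x]$. For $(c,v)\in\Gamma\times V$, linear programming duality gives
\begin{equation}\label{eq:dual}
\min_{\lambda\in\Lambda}\sum_{i,x}\lambda_i(x)h_i(x,c,v_i)
=\max_{p\in\R^m}\Bigl[\sum_iE_i(p,c,v_i)-p\cdot\bar e\Bigr].
\end{equation}
The constraints do not depend on $(c,v)$. After redundant equations are deleted, an optimal basis gives a dual solution that is one of finitely many fixed linear functions of the costs $h_i(x,c,v_i)$. These costs are bounded on $\Gamma\times V$. Hence one closed ball $\Pi\subset\R^m$ contains a maximizer in \eqref{eq:dual} for every $(c,v)$.

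\step{Step 3. The fixed point.}
Given $(\lambda,p,c,v)\in\Lambda\times\Pi\times\Gamma\times V$, define
\[
\bar x_i=\sum_x\lambda_i(x)x,\qquad
z=\sum_iS_i\bar x_i,\qquad
s_i=\omega_i+p\cdot e_i-E_i(p,c,v_i).
\]
Map this point to the set of $(\lambda',p',c',v')$ such that $\lambda'\in\Lambda$ and $p'\in\Pi$ solve the two problems in \eqref{eq:dual} at $(c,v)$, the vector $c'$ satisfies \eqref{eq:stair} at $z$, and $v'$ maximizes $\sum_is_iv_i'$ over $V$. Note that $c'\in\Gamma$. The correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(\lambda,p,c,v)$.

Suppose that $s_i<0$. Then $v_i=\underline v_i$. Taking $x\in X_i$ with $p\cdot x\le p\cdot e_i$ and using \eqref{eq:bounds} gives $s_i>0$, a contradiction. Hence all $s_i\ge0$. By \eqref{eq:dual},
\[
\sum_is_i=\sum_i\omega_i-\sum_{i,x}\lambda_i(x)h_i(x,c,v_i).
\]
If some $s_i>0$, then $v_i=\bar v_i$, and \eqref{eq:bounds} makes the right side negative. So all $s_i=0$.

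It follows that $\omega_i+p\cdot(e_i-x)\le h_i(x,c,v_i)$ for every $x\in X_i$, with equality exactly at the minimizers in the definition of $E_i$. These minimizers are affordable and give utility $v_i$, and every other affordable bundle gives less. They therefore form $D_i(p,c)$. Since $\lambda$ and $p$ attain the same value in \eqref{eq:dual}, each $\lambda_i$ is supported on them. Thus $\bar x_i\in\conv D_i(p,c)$.
\end{proof}

\begin{lma}[Rounding]\label{lem:round}
Let the structure be socially unimodular. For each $i$ in a finite set of agents, let $D_i$ be $\cD_{\alpha(i)}$-convex and let $\bar x_i\in\conv D_i$. Suppose that $\sum_i\bar x_i\in\Z^m$, and put $z=\sum_iS_i\bar x_i$. Then there are $f_i\in D_i$ with
\[
\sum_if_i=\sum_i\bar x_i,
\qquad
\lfloor z\rfloor\le\sum_iS_if_i\le\lceil z\rceil .
\]
\end{lma}

\begin{proof}
Let $Q=\{n\in\R^R:\lfloor z\rfloor\le n\le\lceil z\rceil\}$ and $W=(\prod_i\conv D_i)\times Q$. The polytope $W$ has integer vertices. Define the integer linear map
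\[
A\bigl((x_i),n\bigr)=\Bigl(\sum_ix_i,\ \sum_iS_ix_i-n\Bigr).
\]
The polytope $\{\zeta\in W:A\zeta=(\sum_i\bar x_i,0)\}$ contains $((\bar x_i),z)$. Let $\zeta$ be one of its extreme points. Let $F$ be the face of $W$ that contains $\zeta$ in its relative interior, and let $L$ be the linear space parallel to $F$. The map $A$ is injective on $L$, since otherwise $\zeta$ would not be extreme.

The space $L$ is spanned by the directions of the edges of $F$. Along an edge of $W$, only one factor varies. So $L$ has a basis in which each vector is either some $d\in\cD_{\alpha(i)}$ placed in factor $i$, or some $-q^r$ placed in the last factor. The map $A$ sends this basis to linearly independent members of $\cV$.

Let $\zeta_0$ be a vertex of $F$, and expand $\zeta-\zeta_0$ in the basis. The vector $A(\zeta-\zeta_0)$ is integer, so the coefficients are integers by unimodularity. Hence $\zeta=((f_i),n)$ is an integer point. Then $f_i\in\Z^m\cap\conv D_i=D_i$ and $\sum_iS_if_i=n\in Q$.
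\end{proof}

Applied in turn, the two lemmas give $f_i\in D_i(p,c)$ with $\sum_if_i=\bar e$ and
\begin{equation}\label{eq:sandwich}
n(f)-\mathbf 1\ \le\ \lceil z\rceil-\mathbf 1\ \le\ c\ \le\ \lfloor z\rfloor\ \le\ n(f).
\end{equation}
So every economy on a socially unimodular structure has an equilibrium up to one unit.

To verify unimodularity we use a standard fact. Call a vector an \emph{arc} if it has at most one entry $1$, at most one entry $-1$, and zeros elsewhere. A matrix whose columns are arcs has all its minors in $\{-1,0,1\}$ (Schrijver, 2003). By Cramer's rule, every set of arcs is unimodular. Unimodularity is unaffected by an integer change of coordinates with an integer inverse.

\begin{proof}[Proof of sufficiency]
We show that (i) implies (ii) by transforming $\cV$ into a set of arcs. The argument uses the tree representation of cross-free families due to Edmonds and Giles (1977), and works for every $m\ge1$.

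Fix an agent $i_0$. Whenever $i_0\in G\in\cR_g$, replace coordinate $(G,g)$ by coordinate $g$ minus coordinate $(G,g)$. In the vectors $(d,S_id)$, this replaces $G$ by its complement. The vectors $(0,q^r)$ at most change sign. Taking complements does not affect crossing. We may therefore assume that no group contains $i_0$, if we allow empty and repeated groups. Any two groups for the same good are then disjoint or nested.

For each good $g$, make a list that starts with $I$, standing for the market coordinate $g$, and continues with the groups for $g$ in nonincreasing order of size. The parent of a group is the last earlier entry that contains it. This defines a tree with root $I$. The entries that contain a given agent are nested, so they form a path from the root on which each is the parent of the next.

Now subtract from each coordinate the sum of the coordinates of its children. This change of coordinates is triangular with unit diagonal. It sends $(d,S_id)$ to the vector that has, for each $g$, the entry $d^g$ at the end of agent $i$'s path in the tree for $g$, and zeros elsewhere. This is an arc because $d$ is one. It sends $(0,q^r)$ to the arc with $1$ at $r$ and $-1$ at the parent of $r$. Hence $\cV$ is unimodular, and \eqref{eq:sandwich} gives (ii).

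To see that (ii) implies (iii), let $(f,p)$ be an equilibrium up to one unit, with forecast $c$. If $(S_if_i)^r=1$, then $\eta_i^r(f)=n^r(f)-1\le c^r$. If $(S_if_i)^r=0$, then $\eta_i^r(f)=n^r(f)\ge c^r$. Since $f_i\in D_i(p,c)$, congestion aversion gives $f_i\in D_i(p,\eta_i(f))$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that (i) fails. Relabel the goods so that $G,G'\in\cR_1$ cross. Choose Ann in $G\setminus G'$, Bob in $G\cap G'$, Cleo in $G'\setminus G$, and Dan outside $G\cup G'$. Give these four the consumption set $\{0,q^1,q^2\}$ and the values in Section~\ref{sec:example}, with $\eta_B=\eta^{(G,1)}$ and $\eta_C=\eta^{(G',1)}$. Give all other agents $X_i=\{0\}$. Endow Ann with $q^2$, Bob and Cleo with $q^1$ each, and everyone else with no goods. By Remark~\ref{rmk:averse}(a), this is an economy with substitutes and congestion-averse agents. By Fact~\ref{fact:none} it has no equilibrium, so (iii) fails.
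\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

We show that every vector of shocks is close to one at which an equilibrium exists. We then compare the probabilities of the two events one coordinate at a time.

\begin{proof}
\step{Step 1. An equilibrium up to $K$ units.}
Fix $\xi$. At a given $\eta$, the bracket in \eqref{eq:random} acts as a shift in prices, so the economy has substitutes. We claim that there are $p$, $c$ and $f$ with $\sum_if_i=\bar e$ and
\begin{equation}\label{eq:K}
f_i\in D_i(p,c),\qquad \|\eta_i(f)-c\|_\infty\le K\qquad\text{for all }i .
\end{equation}
In a cross-free society this is Theorem~\ref{thm:cross}(ii).

Otherwise, take $p$, $c$, $(\bar x_i)$ and $z$ from Lemma~\ref{lem:fixed}. The Shapley--Folkman lemma (Starr, 1969) states that a point in a sum of convex hulls in $\R^k$ has a representation in which all but at most $k$ summands lie in the original sets. Apply it to the sets $\{(x,S_ix):x\in D_i(p,c)\}$. Without changing $\bar e$ or $z$, we may then assume that $\bar x_i\in D_i(p,c)$ for all but at most $m+|R|$ agents. The bundles of the exceptional agents add up to an integer vector. Round them by Lemma~\ref{lem:round} for the structure with no statistics, whose vectors are arcs. Each exceptional agent changes each count by at most one, so $\|n(f)-z\|_\infty\le m+|R|$. Finally, $z-\mathbf 1\le c\le z$ and $n(f)-\mathbf 1\le\eta_i(f)\le n(f)$. This proves \eqref{eq:K}.

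\step{Step 2. Covering the space of shocks.}
For each allocation $f$ with $\sum_if_i=\bar e$, let $\Xi_f$ be the set of $\xi$ at which $(f,p)$ is an equilibrium for some $p$. It is the projection of a polyhedron, and so is closed. Put $\sigma_{ig}(f)=2f_i^g-1$. Moving $\xi_{ig}$ in the direction $\sigma_{ig}(f)$ weakly favors $f_i$ over every other bundle. Hence $\Xi_f$ is closed under such moves.

Let $\tau(f)$ be the vector with entries $K\delta_{ig}\sigma_{ig}(f)$. Given $\xi$, take $(p,c,f)$ from Step 1. Then $(f,p)$ is an equilibrium at the shocks
$\xi_{ig}+\phi_{ig}(c)-\phi_{ig}(\eta_i(f))$,
which differ from $\xi_{ig}$ by at most $K\delta_{ig}$. It follows that $\xi+\tau(f)\in\Xi_f$. The sets $\Xi_f-\tau(f)$ therefore cover the whole space.

\step{Step 3. Comparing probabilities.}
Pass from the sets $\Xi_f$ to the sets $\Xi_f-\tau(f)$ by translating in one coordinate $(i,g)$ at a time. Translation preserves the monotonicity found in Step 2. Consider one such stage, write $t=K\delta_{ig}$, and fix a line parallel to the axis of $\xi_{ig}$. On this line, the current sets with $\sigma_{ig}(f)=1$ have as their union an upper ray $A^+$, and the others have as their union a lower ray $A^-$. Either ray may be empty or the whole line. After the stage, the union of all the sets is $(A^+-t)\cup(A^-+t)$.

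Let $\nu$ be the measure on the line obtained by restricting the density of $\xi$. If $A^+$ and $A^-$ intersect, they already cover the line, and the union does not change. If they are disjoint, the Lipschitz condition gives
\[
\nu\bigl((A^+-t)\cup(A^-+t)\bigr)
\le e^{\kappa t}\bigl[\nu(A^+)+\nu(A^-)\bigr]
=e^{\kappa t}\nu(A^+\cup A^-).
\]
By Fubini's theorem, the stage multiplies the probability of the union by at most $e^{\kappa t}$. After the last stage this probability is one. Therefore
\[
1\le\exp\Bigl(\kappa K\sum_{i,g}\delta_{ig}\Bigr)\,
\Pr\Bigl(\xi\in\bigcup_f\Xi_f\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uni}}

\begin{proof}[Proof of sufficiency]
We showed in \eqref{eq:sandwich} that (i) implies (ii). Assume (ii), and take an economy with congestion-averse agents. Replace $u_i$ by $\hat u_i$ for each agent who falls under case (b) of Definition~\ref{def:genaverse}. The result is a generalized economy, so it has an equilibrium up to one unit $(f,p)$, with forecast $c$. For the other agents, who fall under case (a), $f_i\in D_i(p,\eta_i(f))$ follows as in the proof of Theorem~\ref{thm:cross}.

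Take an agent in case (b) and a statistic $r\in R_i$. Write $s=(S_if_i)^r$ and $\eta=n^r(f)-s$. For $k\ge s$ we have $c^r-k\le\eta$, and for $k\le s-1$ we have $c^r-k\ge\eta$. Thus
\[
\Delta_{ir}(k,\eta)\ge\Delta_{ir}(k,c^r-k)\quad(k\ge s),
\qquad
\Delta_{ir}(k,\eta)\le\Delta_{ir}(k,c^r-k)\quad(0\le k<s).
\]
Each unit added to $s$ costs at least as much as it does in \eqref{eq:aux}, and each unit removed saves at most as much. Summing over units and statistics, the true gain from any deviation is at most its gain under $\hat u_i(\cdot,\cdot,c)$, which is nonpositive. So $(f,p)$ is an equilibrium, and (iii) holds.
\end{proof}

For necessity, we extract from $\cV$ a square system with a noninteger solution and order it so that its pivots are positive. Classes of agents of decreasing size then enforce its equations in turn. Nested minors and separated scales are used in a similar way by Fisher and Fuller (1958) to stabilize matrices.

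\begin{proof}[Proof of necessity]
Suppose that $\cV$ is not unimodular.

\step{Step 1. A square system.}
There are linearly independent vectors $(d_j,S_{t_j}d_j)$ for $j=1,\dots,k$ and $(0,q^r)$ for $r\in R_0$, with $d_j\in\cD_{t_j}$, and a linear combination of them that is an integer vector although not all its coefficients are integers. Let $\mu\in\R^k$ be the coefficients of the first $k$ vectors. Then $\mu\notin\Z^k$, for otherwise the remaining coefficients would be integers too.

Form the matrix with columns $(d_j,S_{t_j}d_j)$ and delete the rows in $R_0$. The result has rank $k$ and maps $\mu$ to an integer vector. Let $\rho\ge1$ be the rank of its $m$ market rows. Take $\rho$ independent market rows, followed by the rows of $k-\rho$ statistics $r_{\rho+1},\dots,r_k$ outside $R_0$, so as to obtain a nonsingular $k\times k$ matrix $N$. We have
\begin{equation}\label{eq:integer}
\sum_j\mu_jd_j\in\Z^m,\qquad N\mu\in\Z^k,\qquad\mu\notin\Z^k .
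\end{equation}

\step{Step 2. Positive pivots.}
Let $N_{[\ell]}$ be the leading $\ell\times\ell$ block of $N$. We may permute the columns, and we may replace any pair $(d_j,\mu_j)$ by $(-d_j,-\mu_j)$. We use these operations to make $N_{[\rho]},\dots,N_{[k]}$ nonsingular, with
\begin{equation}\label{eq:pivot}
N_{\ell\ell}=1,\qquad
\pi_\ell:=\frac{\det N_{[\ell]}}{\det N_{[\ell-1]}}>0
\qquad(\rho<\ell\le k).
\end{equation}
Work downward from $\ell=k$. Suppose that $\ell>\rho$ and $N_{[\ell]}$ is nonsingular, and let $\gamma$ be the last column of its inverse. Since $\sum_{j\le\ell}N_{\ell j}\gamma_j=1$, some term of this sum is positive. Move the corresponding column to position $\ell$. The entries of row $\ell$ lie in $\{-1,0,1\}$, so after a change of sign we have $N_{\ell\ell}=1$ and $\gamma_\ell>0$. By Cramer's rule, $\gamma_\ell=\det N_{[\ell-1]}/\det N_{[\ell]}$. Hence $N_{[\ell-1]}$ is nonsingular and \eqref{eq:pivot} holds at $\ell$. Later operations involve only the first $\ell-1$ columns, and do not change $\pi_\ell$. Finally, subtract an integer vector from $\mu$ so that $\mu\in[0,1)^k$. All these operations preserve \eqref{eq:integer}.

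Gaussian elimination gives constants $a_{\ell j}$, for $j>\ell$, with the following two properties for all $z\in\R^k$. If the first $\rho$ entries of $Nz$ vanish, then
\begin{equation}\label{eq:market}
z_\ell+\sum_{j>\ell}a_{\ell j}z_j=0\qquad(\ell\le\rho).
\end{equation}
If $\ell>\rho$ and the first $\ell-1$ entries of $Nz$ vanish, then
\begin{equation}\label{eq:social}
(Nz)_\ell=\pi_\ell z_\ell+\sum_{j>\ell}a_{\ell j}z_j .
\end{equation}
Set $\pi_\ell=1$ for $\ell\le\rho$. Choose integers $L_k,L_{k-1},\dots,L_1$, in this order, such that
\begin{equation}\label{eq:scale}
\pi_\ell(L_\ell-1)>\sum_{j>\ell}|a_{\ell j}|(L_j+1)\qquad(1\le\ell\le k).
\end{equation}

\step{Step 3. The economy.}
Class $j$ consists of $2L_j$ agents of type $t_j$. Each has quasilinear utility, consumption set $\{0,d_j\}$, and endowment $\frac{L_j+\mu_j}{2L_j}\,d_j$. The supply $\sum_j(L_j+\mu_j)d_j$ is an integer vector by \eqref{eq:integer}. Every agent values the bundle $0$ at zero. Agents in a class $\ell\le\rho$ also value $d_\ell$ at zero. Agents in a class $\ell>\rho$ value $d_\ell$ at
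\[
\theta_\ell-\tfrac12-\eta^{r_\ell},
\qquad\text{where}\quad
\theta_\ell=\sum_jN_{\ell j}(L_j+\mu_j)\in\Z .
\]
The segment from $0$ to $d_j$ contains no other integer point, so condition (3) of Section~\ref{sec:gensetup} holds. All agents satisfy case (a) of Definition~\ref{def:genaverse}. Take $R_i=\varnothing$ in the first $\rho$ classes. In class $\ell>\rho$ take $R_i=\{r_\ell\}$, and use $N_{\ell\ell}=1$.

\step{Step 4. There is no equilibrium.}
Suppose that $(f,p)$ is one. Let $b_j$ be the number of agents in class $j$ who choose $d_j$, and put $z_j=b_j-L_j-\mu_j$. Then $|z_j|\le L_j+1$.

Market clearing gives $\sum_jz_jd_j=0$, so the first $\rho$ entries of $Nz$ vanish. By \eqref{eq:market} and \eqref{eq:scale}, $|z_\ell|<L_\ell-1$ for $\ell\le\rho$. In each of these classes we therefore have $0<b_\ell<2L_\ell$. Both bundles are chosen, which requires $p\cdot d_\ell=0$. Since $N_{[\rho]}$ is nonsingular, the vectors $d_1,\dots,d_\rho$ span all the $d_j$. Hence $p\cdot d_j=0$ for every $j$.

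Let $\ell>\rho$, and suppose that the first $\ell-1$ entries of $Nz$ vanish. The next entry is the integer $(Nz)_\ell=n^{r_\ell}(f)-\theta_\ell$. If it is positive, every agent in class $\ell$ faces $\eta^{r_\ell}\ge n^{r_\ell}(f)-1\ge\theta_\ell$ and rejects $d_\ell$. Then $z_\ell\le-L_\ell$, and \eqref{eq:social} and \eqref{eq:scale} give $(Nz)_\ell<0$. If it is negative, every agent in the class faces $\eta^{r_\ell}\le n^{r_\ell}(f)\le\theta_\ell-1$ and chooses $d_\ell$. Then $z_\ell\ge L_\ell-1$, which gives $(Nz)_\ell>0$. Both cases are contradictory, so $(Nz)_\ell=0$.

By induction $Nz=0$, and so $z=0$. Thus $\mu_j=b_j-L_j$ is an integer for every $j$, contrary to \eqref{eq:integer}. Hence (iii) fails.
\end{proof}

\subsection{Proof of Claim~\ref{claim:labor}}

\begin{proof}
Give every agent her own type. For worker $i$, let $\cD_i$ consist of the vectors $\pm q^{ij}$ and $q^{ij}-q^{ij'}$ with $j\ne j'$. For firm $j$, let $\cD_j$ consist of the vectors $\pm q^{ij}$ and $q^{ij}-q^{i'j}$ with $i\ne i'$. Up to sign, and writing all unit vectors in $\Z^m\times\Z^R$, the members of $\cV$ are
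\[
q^{ij}-q^{ij'},\quad q^{ij}-q^{i'j},\quad q^{H}-q^{ij}\ \ (i\in H),\quad
q^{ij}+q^{J}\ \ (j\in J),\quad q^H,\quad q^J .
\]
They become arcs when the sign of each industry coordinate is reversed. The structure is therefore socially unimodular.

A worker's demand is a set of vertices of a unit simplex, so it is $\cD_i$-convex. An increase in $\eta^H$ lowers the utility of all her jobs by the same amount, and leaves the utility of staying at home unchanged. She thus satisfies case (a) of Definition~\ref{def:genaverse} with $R_i=\{H\}$.

For firm $j$, take $R_j=\{J\}$ and $C(k,\eta)=-k\,\Phi_j(k+\eta)$. The marginal cost is
\[
\Delta(k,\eta)=k\bigl[\Phi_j(k+\eta)-\Phi_j(k+\eta+1)\bigr]-\Phi_j(k+\eta+1).
\]
Since $\Phi_j$ is concave and nonincreasing, $\Delta$ is continuous in $\eta$, and nondecreasing in $\eta$ and in $k\ge0$. Moreover,
\[
\Delta(k,c-k)=k\bigl[\Phi_j(c)-\Phi_j(c+1)\bigr]-\Phi_j(c+1)
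\]
is nondecreasing in $k$. So both the true and the auxiliary valuation of the firm equal $w_j$ plus a concave function of $\|x\|_1$.

Such a sum is again a gross substitutes valuation. Indeed, a valuation satisfies gross substitutes if and only if it becomes M-concave when the coordinate $-\|x\|_1$ is appended (Fujishige and Yang, 2003), and adding a concave function of one coordinate preserves M-concavity (Murota, 2003, Section 6.4). Condition (3) thus holds for both valuations, and the firm satisfies case (b). Theorem~\ref{thm:uni} gives an equilibrium.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Ackermann, H., H. R\"oglin and B. V\"ocking (2009). Pure Nash equilibria in player-specific and weighted congestion games. \emph{Theoretical Computer Science} 410, 1552--1563.

Anderson, R. M., H. Duanmu, M. A. Khan and M. Uyanik (2025). Existence of equilibria in large competitive markets with bads, production and comprehensive externalities. arXiv:2511.00478.

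Baldwin, E., O. Edhan, R. Jagadeesan, P. Klemperer and A. Teytelboym (2020). The equilibrium existence duality: Equilibrium with indivisibilities and income effects. arXiv:2006.16939.

Baldwin, E. and P. Klemperer (2019). Understanding preferences: ``Demand types'', and the existence of equilibrium with indivisibilities. \emph{Econometrica} 87, 867--932.

Bogomolnaia, A. and H. Moulin (2025). Fair congested assignment. \emph{Mathematics of Operations Research}.

Budish, E., Y.-K. Che, F. Kojima and P. Milgrom (2013). Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review} 103, 585--623.

Cornet, B. and M. Topuzu (2005). Existence of equilibria for economies with externalities and a measure space of consumers. \emph{Economic Theory} 26, 397--421.

Danilov, V., G. Koshevoy and K. Murota (2001). Discrete convexity and equilibria in economies with indivisible goods and money. \emph{Mathematical Social Sciences} 41, 251--273.

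Daskalakis, C., A. G. Dimakis and E. Mossel (2011). Connectivity and equilibrium in random games. \emph{Annals of Applied Probability} 21, 987--1016.

Del Pia, A., M. Ferris and C. Michini (2017). Totally unimodular congestion games. \emph{Proceedings of SODA 2017}. arXiv:1511.02784.

Edmonds, J. and R. Giles (1977). A min-max relation for submodular functions on graphs. \emph{Annals of Discrete Mathematics} 1, 185--204.

Fisher, M. E. and A. T. Fuller (1958). On the stabilization of matrices and the convergence of linear iterative processes. \emph{Proceedings of the Cambridge Philosophical Society} 54, 417--425.

Fujishige, S. and Z. Yang (2003). A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research} 28, 463--469.

Gul, F. and E. Stacchetti (1999). Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory} 87, 95--124.

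Harks, T., M. Klimm and B. Peis (2018). Sensitivity analysis for convex separable optimization over integral polymatroids. \emph{SIAM Journal on Optimization} 28. arXiv:1611.05372.

He, W., Y. Sun, B. Wu and N. C. Yannelis (2026). Large economies with social types. arXiv:2611.30620.

Kelso, A. S. and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1483--1504.

Milchtaich, I. (1996). Congestion games with player-specific payoff functions. \emph{Games and Economic Behavior} 13, 111--124.

Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

Nguyen, T. and R. Vohra (2024). (Near-)substitute preferences and equilibria with indivisibilities. \emph{Journal of Political Economy} 132.

Noguchi, M. and W. R. Zame (2006). Competitive markets with externalities. \emph{Theoretical Economics} 1, 143--166.

Nutz, M., J. San Martin and X. Tan (2020). Convergence to the mean field game limit: A case study. \emph{Annals of Applied Probability} 30, 259--286.

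Phan, W., R. Tierney and Y. Zhou (2024). Crowding in school choice. \emph{American Economic Review} 114, 2526--2552.

Pycia, M. and M. B. Yenmez (2023). Matching with externalities. \emph{Review of Economic Studies} 90, 948--974.

Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

Shafer, W. and H. Sonnenschein (1976). Equilibrium with externalities, commodity taxation, and lump sum transfers. \emph{International Economic Review} 17, 601--611.

Siialov, G. and A. Suzdaltsev (2026). Stability in matching with negative externalities via leximin. arXiv:2612.37235.

Starr, R. M. (1969). Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37, 25--38.

Sun, N. and Z. Yang (2006). Equilibria and indivisibilities: Gross substitutes and complements. \emph{Econometrica} 74, 1385--1402.

\endgroup
\end{document}
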